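\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\DeclareMathOperator\ECL{ECL}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Aut{Aut}
\newcommand\dd[1]{\frac{\partial}{\partial #1}}
\newcommand\plainsection[1]{\par\bigskip\noindent{\sc #1}\par\nobreak\medskip}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \it}{\par\medskip}

\title[The Green-Griffiths-Lang problem is undecidable]
{The Green-Griffiths-Lang problem\\ for directed varieties is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demailly asked for conditions on a projective directed variety $(X,V)$ which
force all entire curves tangent to $V$ into a proper algebraic subvariety.
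We show that no algorithm decides whether this happens, even for directed
structures of general type on a fixed projective space, or for foliations by
curves. Up to an explicit hypersurface, the Zariski closure of any recursively
enumerable subset of $\bZ^k$ can be read off from the entire curve locus of
such a structure. We also show that algebraic degeneracy is not invariant under
automorphisms of the field $\bC$, so that no purely algebraic condition is
necessary and sufficient for it. The absolute case $V=T_X$ is not settled here.
\end{abstract}

\maketitle

\plainsection{0. Introduction}

This paper is concerned with the directed form of the Green-Griffiths-Lang
conjecture. As in [Dem15], a {\it projective directed manifold} is a projective
manifold $X$ together with a possibly singular linear subspace $V\subset T_X$.
For us, $V$ is the closure of an algebraic subbundle of $T_X$ defined over a
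dense Zariski open set. An {\it entire curve} of $(X,V)$ is a non constant
holomorphic map $f:\bC\to X$ tangent to $V$. The {\it entire curve locus}
$\ECL(X,V)$ is the Zariski closure of the union of their images. We say that
$(X,V)$ has the {\it GGL property} if $\ECL(X,V)\ne X$, and the {\it weak GGL
property} if none of its entire curves is Zariski dense. The conjecture of
[GG79] and [Lan86] then reads as follows.

\begin{claim}{0.1. GGL conjecture}
If $X$ is of general type, then $(X,T_X)$ has the GGL property.
\end{claim}

When $V$ has rank $r$, its {\it canonical sheaf} $K_V$ consists of the
holomorphic sections of $\Lambda^rV^*$ over $X\smallsetminus\Sing(V)$ that are
locally bounded with respect to a smooth hermitian metric on $T_X$. It is a
torsion free coherent sheaf of rank $1$, and it contains the restrictions of
holomorphic $r$-forms. If $K_V$ becomes a big line bundle on a log resolution,
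then $(X,V)$ is of {\it general type} ([Dem15], Definitions~1.1 and~1.5).
Demailly raised the following problem.

\begin{claim}{0.2. Problem {\rm([Dem15], Problem~0.3)}}
Which geometric conditions on $V$ guarantee the GGL property? Is it enough that
$(X,V)$ be of general type?
\end{claim}

He proved that the GGL property holds when $(X,V)$ is {\it strongly of general
type}, an algebraic condition on the subvarieties of the Semple tower. In
rank~$1$, general type is enough by the Ahlfors-Schwarz lemma; see [Dem21], and
[GPR10], [Den16] for related results on foliations. Demailly later cautioned
that general type might not suffice in higher rank [Dem21]. In the absolute
case, McQuillan [McQ98] treated surfaces with $c_1^2>c_2$, and Guo, Hou and Xie
have recently announced Conjecture~0.1 for all surfaces [GHX26]. In their
theorem the entire curve locus is the union of the rational and elliptic
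curves, and thus has a purely algebraic description.

Demailly's condition is not necessary, as products show ([Dem15],
Example~3.2; see also [DR13]). One might still hope that a refinement of it
characterizes the GGL property. Our main result shows that Hilbert's tenth
problem stands in the way.

\begin{claim}{0.3. Theorem}
To every non constant polynomial $P\in\bZ[a_1,\ldots,a_n]$ one can attach, by
explicit formulas, two directed structures defined over $\bQ$:
\begin{itemize}
\item[] a structure $V_P$ of rank $1$ on $\bP^{2n+2}$,
\item[] a structure $W_P$ of rank $3$ and of general type on $\bP^{4n+12}$.
\end{itemize}
Each of them has the following properties.
\begin{itemize}
\item[\rm(a)] If $P$ has a zero in $\bZ^n$, there is a Zariski dense entire
curve.
\item[\rm(b)] If $P$ has no zero in $\bZ^n$, all entire curves lie in an
explicit hypersurface which depends only on $n$.
\end{itemize}
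\end{claim}

In particular general type does not imply the GGL property. This by itself
needs only the easy part of Section~2. The point of the theorem is that the
cases where the property fails cannot be separated from the cases where it
holds. In the next statements, a directed structure on $\bP^N$ defined over
$\bQ$ is given as a finite list of polynomial vector fields with rational
coefficients.

\begin{claim}{0.4. Corollary}
No algorithm decides the GGL property, or the weak GGL property, for directed
structures defined over $\bQ$. This remains true for structures of rank $1$ on
$\bP^{24}$, and for structures of rank $3$ and of general type on $\bP^{56}$.
If the axiom system {\rm ZFC} is consistent, there is a directed structure of
general type over $\bQ$ whose GGL property is true but not provable in
{\rm ZFC}.
\end{claim}

The same construction prescribes the entire curve locus itself.

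\begin{claim}{0.5. Theorem}
Let $S\subset\bZ^k$ be recursively enumerable, with Zariski closure
$\overline S\subset\bC^k$. From an enumeration of $S$ one can construct a
directed structure $V$ on some $\bP^N$, defined over $\bQ$, a coordinate
projection $\mu:\bC^N\to\bC^k$ and a hypersurface $B$ containing the hyperplane
at infinity but no fiber of $\mu$, such that
$$
\ECL(\bP^N,V)\smallsetminus B=\mu^{-1}(\overline S)\smallsetminus B.
$$
One can take $V$ of rank $1$, or of rank $3$ and of general type. In either
class, no algorithm halts exactly on the structures that have the GGL property,
and none halts exactly on those that do not.
\end{claim}

Thus any criterion that can be certified by a finite computation misses some
cases, whether it certifies degeneracy or its failure. There remain algebraic
conditions which are not obviously effective, such as those involving all
stages of the Semple tower. They are preserved when an automorphism
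$\sigma$ of the field $\bC$ is applied to the equations of $(X,V)$. The GGL
property is not.

\begin{claim}{0.6. Theorem}
There are algebraic families $(\bP^4,V_\lambda)$ of rank $1$ and
$(\bP^{16},W_\lambda)$ of rank $3$ and of general type, defined over $\bQ$ and
parametrized by $\lambda\in\bC^*$, with the following property. If
$e\lambda\in\bQ$, where $e=\exp(1)$, there is a Zariski dense entire curve.
Otherwise all entire curves lie in a fixed hypersurface. Consequently, a
directed manifold of general type can have the GGL property while one of its
conjugates under $\Aut(\bC)$ carries a Zariski dense entire curve.
\end{claim}

These results fall short of the central question: we neither prove nor
disprove Conjecture~0.1. Our structures of general type are singular and non
integrable, so they also leave aside the second question of Problem~0.2 for
foliations of rank at least~$2$.

The proofs are elementary. The equation $zx'=ax$ has a non zero meromorphic
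solution near $0$ exactly when $a\in\bZ$. The use of such equations to carry
Hilbert's tenth problem into analysis is classical; see Denef and Lipshitz
[DL89] and the references there. Lins Neto [LN02] found algebraic families of
foliations in which the existence of a rational first integral is an arithmetic
condition on the parameter. Our problem presents three further difficulties.
First, unknowns introduced as parameters would be rational first integrals, and
would prevent Zariski density. We therefore introduce them as constants of
integration of transcendental functions, which the Zariski closure does not
detect. Second, an entire curve comes with no preferred parameter, and might
avoid the singular points of the equation or ramify over them. We repeat each
condition at five points and apply Nevanlinna's theorem on totally ramified
values. Third, the foliation must be enlarged to a structure of general type
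without creating unwanted entire curves. This is done with Fermat quartics.

\plainsection{1. Exponential systems and their entire curves}

Throughout the paper we put
$$
q(z)=z^5-2,\qquad h(z)=q(z)\,(q(z)-1).
$$
The ten roots of $h$ are simple.

\begin{claim}{1.1. Definition}
Consider $\bC^M$, $M=1+k+n+p$, with coordinates $z$,
$\mu=(\mu_1,\ldots,\mu_k)$, $v=(v_1,\ldots,v_n)$ and $x=(x_1,\ldots,x_p)$,
where $k=0$ is allowed. An exponential system is a vector field
$$
D=\dd z+\sum_{j=1}^n(q^j)'(z)\,v_j\dd{v_j}
+\sum_{i=1}^pR_i(z,\mu,v)\,x_i\dd{x_i}
$$
such that every $h(z)R_i(z,\mu,v)$ is a polynomial. We denote by $V_D$ the
directed structure of rank $1$ that it defines on $\bP^M$, and by $B_D$ the
union of the hyperplane at infinity and of the hypersurface
$h(z)\,v_1\cdots v_n\,x_1\cdots x_p=0$.
\end{claim}

For $m\in\bC^k$ and $c\in(\bC^*)^n$, we introduce the meromorphic $1$-forms
on $\bC$
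$$
\omega_i^{m,c}=R_i\big(z,m,c_1e^{q(z)},\ldots,c_ne^{q(z)^n}\big)\,dz,
\qquad 1\le i\le p.\leqno(1.2)
$$
Their poles are simple and lie among the roots of $h$. An entire curve which is
not contained in the hyperplane at infinity is the same thing as a non constant
tuple of meromorphic functions satisfying the tangency condition. We denote
these functions by the same letters as the coordinates.

\begin{claim}{1.3. Proposition}
Let $D$ be an exponential system.
\begin{itemize}
\item[\rm(a)] Let $f$ be an entire curve of $(\bP^M,V_D)$ which is not
contained in $B_D$. Then $\mu\circ f$ is a constant $m$. Moreover there exist
$c\in(\bC^*)^n$, a root $\alpha$ of $q$ and a root $\beta$ of $q-1$ such that
$$
\Res_\alpha\omega_i^{m,c}\in\bZ,\qquad\Res_\beta\omega_i^{m,c}\in\bZ,
\qquad 1\le i\le p.
$$
\item[\rm(b)] Conversely, let $(m,c)$ be such that all residues of all the
forms $\omega_i^{m,c}$ are integers. Then there are non zero meromorphic
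functions $x_i$ on $\bC$ with $dx_i/x_i=\omega_i^{m,c}$, and for every
$\gamma\in(\bC^*)^p$ the map
$$
f_\gamma(z)=\big(z,\,m,\,(c_je^{q(z)^j})_{1\le j\le n},\,
(\gamma_ix_i(z))_{1\le i\le p}\big)
$$
is an entire curve of $(\bP^M,V_D)$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Outside the discrete set $f^{-1}(B_D)$, tangency means that
$f'=z'\,D(f)$. Hence $\mu'=0$, and $z$ is non constant because $f$ is. The
function $v_je^{-q(z)^j}$ has zero derivative on the complement of the poles of
$z$, which is connected. It is therefore a constant $c_j$, and $c_j\ne0$ since
$f(\bC)\not\subset B_D$. On the same set we get
$$
dx_i/x_i=z^*\omega_i^{m,c}.
$$
By Nevanlinna's theorem on totally ramified values ([Hay64], Chapter~2), a non
constant meromorphic function on $\bC$ takes at least one of any five distinct
values at some point with multiplicity one. So there is a point $\zeta$ such
that $z(\zeta)=\alpha$ is a root of $q$ and $z'(\zeta)\ne0$. As $z$ is a local
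coordinate at $\zeta$, the residue of $\omega_i^{m,c}$ at $\alpha$ equals the
order of $x_i$ at $\zeta$, which is an integer. The same argument applies to
the five roots of $q-1$.

(b) A form with simple poles and integer residues has a primitive whose
exponential is single valued and meromorphic on $\bC$. This gives $x_i$.
Clearly $f_\gamma'=D(f_\gamma)$ outside the roots of $h$.
\end{proof}

To study the Zariski closure of these curves we use a special case of the
Kolchin-Ostrowski theorem [Kol68], whose short proof we include.

\begin{claim}{1.4. Lemma}
Let $K$ be a field of meromorphic functions on $\bC$, stable under
differentiation. Let $g_1,\ldots,g_s$ be non zero meromorphic functions with
$g_i'/g_i\in K$. If they are algebraically dependent over $K$, there exist
$\ell\in\bZ^s\smallsetminus\{0\}$ and $b\in K^*$ such that
$\sum\ell_i\,g_i'/g_i=b'/b$.
\end{claim}

\begin{proof}
Among the non trivial relations $\sum_{\ell\in\bZ^s}b_\ell\,g^\ell=0$ with
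$b_\ell\in K$, choose one with the fewest terms. It has at least two terms.
After division by one of them we may assume that $b_0=1$. Differentiation gives
the shorter relation
$$
\sum_{\ell\ne0}\Big(b_\ell'+b_\ell\sum_i\ell_i\,g_i'/g_i\Big)g^\ell=0,
$$
so all of its coefficients vanish. Take $\ell\ne0$ with $b_\ell\ne0$, and put
$b=1/b_\ell$.
\end{proof}

\begin{claim}{1.5. Proposition}
In the situation of $1.3\,{\rm(b)}$, the union of the curves $f_\gamma$ is
Zariski dense in $\{\mu=m\}$. Assume moreover that
$$
\sum_i\ell_i\,R_i(z,m,v)\notin\bC(z)\qquad
\hbox{for all }\ell\in\bZ^p\smallsetminus\{0\}.\leqno(1.5.1)
$$
Then each single curve $f_\gamma$ is Zariski dense in $\{\mu=m\}$.
\end{claim}

\begin{proof}
The functions $v_j=c_je^{q^j}$ are algebraically independent over $\bC(z)$.
This follows from Lemma~1.4, because $\sum\ell_j(q^j)'$ is a non zero
polynomial for $\ell\ne0$, whereas $b'/b$ tends to $0$ at infinity for
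$b\in\bC(z)^*$.

Let $\sum_\ell Q_\ell(z,v)\,x^\ell$ be a polynomial which vanishes on all the
$f_\gamma$. Since $\gamma$ is arbitrary and the functions $x_i$ are non zero,
each $Q_\ell(z,v(z))$ vanishes identically. Thus $Q_\ell=0$, which proves the
first assertion.

Now take $K=\bC(z,v_1,\ldots,v_n)$. We have
$$
\big(b(z)\,v^\nu\big)'=\Big(b'+b\sum\nu_j(q^j)'\Big)v^\nu,
$$
so differentiation preserves the polynomial ring $\bC(z)[v]$ and does not raise
the degree in $v$. Suppose that the $x_i$ are algebraically dependent over $K$.
Lemma~1.4 gives $\ell\ne0$ and non zero $A,C\in\bC(z)[v]$ such that
$$
AC\sum_i\ell_i\,R_i(z,m,v)=A'C-AC'.
$$
The right hand side has degree at most $\deg A+\deg C$ in $v$. Hence the
polynomial $\sum\ell_iR_i(z,m,v)$ does not depend on $v$, contrary to (1.5.1).
\end{proof}

The Zariski closures in Proposition~1.5 do not depend on $c$. This is what
allows us to impose arbitrary Diophantine conditions on $c$ at no cost in
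density.

\plainsection{2. Enlarging an exponential system to a structure of general
type}

Let $D$ be an exponential system on $\bC^M$. We add $M+8$ coordinates
$v_{n+1},\ldots,v_{n+M+8}$ and keep the same functions $R_i$. This gives an
exponential system $\widetilde D$ on $\bC^N$, $N=2M+8$, which is mapped to $D$
by the projection $\pi:\bC^N\to\bC^M$. It is convenient to rename the new
coordinates as
$$
u_1,\ u_2,\qquad s_1,\ s_2,\ s_3,\ s_4,\qquad w_1,\ldots,w_{M+2},
$$
and to denote by $t_1,\ldots,t_{M+2}$ the $M$ old coordinates followed by
$u_1,u_2$. Consider the vector fields
$$
\begin{aligned}
\xi_1&=\dd{u_1}+s_1^5\dd{s_1}+s_2^5\dd{s_2}+\sum_{l=1}^{M+2}w_l^5\dd{w_l},\\
\xi_2&=\dd{u_2}+s_3^5\dd{s_3}+s_4^5\dd{s_4}+\sum_{l=1}^{M+2}t_l^5\dd{w_l}.
\end{aligned}\leqno(2.1)
$$
They are tangent to the fibers of $\pi$, and the fifth power of each of the $N$
coordinates occurs as a coefficient in (2.1). Evaluating $dz$, $du_1$, $du_2$
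shows that $\widetilde D,\xi_1,\xi_2$ are linearly independent wherever
$h(z)\ne0$. Let $W_D$ be the directed structure of rank $3$ that they define on
$\bP^N$. Let $B'_D$ be the union of the hyperplane at infinity, of
$\pi^{-1}(B_D)$ and of the hypersurface
$$
s_1s_2s_3s_4\,(s_1^4-s_2^4)(s_3^4-s_4^4)=0.
$$

\begin{claim}{2.2. Proposition}
The structure $W=W_D$ is defined over the same field as $D$, contains
$V_{\widetilde D}$, and has the following properties.
\begin{itemize}
\item[\rm(a)] There is an injection $\cO_{\bP^N}(1)\to K_W$. In particular
$(\bP^N,W)$ is of general type.
\item[\rm(b)] If $f$ is an entire curve of $(\bP^N,W)$ not contained in $B'_D$,
then $\pi\circ f$ is an entire curve of $(\bP^M,V_D)$ not contained in $B_D$.
\end{itemize}
\end{claim}

\begin{proof}
(a) For any two affine coordinates $y,y'$, the form $dz\wedge dy\wedge dy'$
extends to a section of $\Omega^3_{\bP^N}(4)$, and so defines a section of
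$K_W(4)$. Since $\widetilde Dz=1$ and $\xi_1z=\xi_2z=0$, we have
$$
(dz\wedge dy\wedge dy')(\widetilde D,\xi_1,\xi_2)
=\xi_1(y)\,\xi_2(y')-\xi_1(y')\,\xi_2(y).
$$
This equals $1$ for $(y,y')=(u_1,u_2)$. It equals $\xi_1(y)$ when $y'=u_2$, and
$\xi_2(y')$ when $y=u_1$. Let $Z_0,\ldots,Z_N$ be the homogeneous coordinates,
with $Z_0=0$ at infinity. By (2.1) we obtain non zero sections
$\tau_0,\ldots,\tau_N$ of $K_W(4)$ such that
$\tau_i/\tau_0=(Z_i/Z_0)^5$. The sections $\tau_i/Z_i^5$ of $K_W(-1)$ over the
open sets $\{Z_i\ne0\}$ agree generically. As $K_W$ is torsion free, they glue
to a non zero global section. On a log resolution, the line bundle obtained
from $K_W$ therefore contains the pull-back of $\cO(1)$, and is big.

(b) Outside $f^{-1}(B'_D)$ we can write
$$
f'=z'\,\widetilde D(f)+g_1\,\xi_1(f)+g_2\,\xi_2(f)
$$
with meromorphic functions $g_1,g_2$. Hence $(\pi\circ f)'=z'\,D(\pi\circ f)$,
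and we only have to show that $z$ is non constant. Suppose that $z'=0$. Then
$s_1'=g_1s_1^5$ and $s_2'=g_1s_2^5$, so
$$
(s_1^{-4})'=-4g_1=(s_2^{-4})'.
$$
Thus $s_1^{-4}-s_2^{-4}$ is a constant, and this constant is not zero because
$f(\bC)\not\subset B'_D$. The pair $(1/s_1,1/s_2)$ then defines a holomorphic
map from $\bC$ to a smooth plane quartic. By Picard's theorem it is constant,
whence $g_1=0$. In the same way $s_3,s_4$ give $g_2=0$. So $f$ is constant, a
contradiction.
\end{proof}

The forms (1.2) and condition (1.5.1) are the same for $D$ and for
$\widetilde D$, whatever the additional constants $c_j\ne0$. Combining
Propositions~1.3, 1.5 and~2.2, we therefore get the following statement.

\begin{claim}{2.3. Corollary}
Let $(X,V,B)$ be either $(\bP^M,V_D,B_D)$ or $(\bP^{2M+8},W_D,B'_D)$.
\begin{itemize}
\item[\rm(a)] Every entire curve of $(X,V)$ not contained in $B$ lies in some
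$\{\mu=m\}$. For this $m$ there exist $c\in(\bC^*)^n$ and roots $\alpha$ of $q$
and $\beta$ of $q-1$ such that all the $\omega_i^{m,c}$ have integer residues
at $\alpha$ and $\beta$.
\item[\rm(b)] If for some $c\in(\bC^*)^n$ all residues of the $\omega_i^{m,c}$
are integers, then $\ECL(X,V)$ contains $\{\mu=m\}$. If $(1.5.1)$ also holds,
some entire curve is Zariski dense in $\{\mu=m\}$.
\end{itemize}
\end{claim}

The structure $W_D$ is contained in the proper foliation $\pi^{-1}(V_D)$. As
far as the GGL property is concerned, this feature can be removed.

\begin{claim}{2.4. Proposition}
Let $C$ be a smooth projective curve of genus $2$ over $\bQ$, and assume that
$M\ge2$. On $X=C\times C\times\bP^M$ there is a structure $W'$ of rank $3$ and
of general type, defined over the same field as $D$, whose iterated Lie
brackets span $T_X$ generically, and which has the GGL property if and only if
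$V_D$ does.
\end{claim}

\begin{proof}
Take a non zero holomorphic $1$-form $\eta$ on $C$, defined over $\bQ$. Let
$\eta_1,\eta_2$ be its copies on the two factors, and $\partial_1,\partial_2$
the dual meromorphic vector fields. Denote the coordinates of $\bC^M$ by
$z,t_2,\ldots,t_M$. Let $W'$ be spanned by $D$, $\partial_1+\theta_1$ and
$\partial_2+\theta_2$, where
$$
\theta_1=\sum_{i=2}^Mt_i^6\dd{t_i},\qquad\theta_2=z^6\sum_{i=2}^M\dd{t_i}.
$$
Every entire curve in $X$ has a constant projection to $C\times C$. Therefore,
away from the zeros of $\eta_1,\eta_2$ and from $C\times C\times B_D$, the
entire curves of $W'$ are exactly the entire curves of $V_D$ in the fibers
$\bP^M$. This proves the last assertion.

The forms $dz\wedge\eta_1\wedge\eta_2$, $dz\wedge dt_i\wedge\eta_2$ and
$dz\wedge\eta_1\wedge dt_2$ are sections of
$\Omega_X^3\otimes\cO_{\bP^M}(3)$. Their values on the three generators are
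$1$, $t_i^6$ and $z^6$. As in 2.2\,(a), they give an injection
$\cO_{\bP^M}(3)\to K_{W'}$. Exterior multiplication by $dz$ gives another
injection $K_{C\times C}\otimes\cO_{\bP^M}(-2)\to K_{W'}$. The product of these
two line bundles is ample, so $K_{W'}$ is big.

Finally, we have $[t^6\partial_t,t^j\partial_t]=(j-6)\,t^{j+5}\partial_t$. So
by bracketing $\partial_2+\theta_2$ with $\partial_1+\theta_1$ a number
$l\ge1$ of times, we get a non zero multiple of
$z^6\sum_it_i^{5l}\,\partial/\partial t_i$. By Vandermonde's formula, these
fields for $1\le l\le M-1$ generically span the same space as the
$\partial/\partial t_i$.
\end{proof}

\plainsection{3. Diophantine equations and entire curve loci}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich [Mat93] in the
following form. From an enumeration of a recursively enumerable set
$S\subset\bZ^k$, one can compute a polynomial $P$ with integer coefficients
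such that
$$
S=\{m\in\bZ^k\,;\ P(m,a)=0\hbox{ for some }a\in\bZ^n\}.\leqno(3.1)
$$
We also use Sun's refinement [Sun21]: no algorithm decides whether a polynomial
with integer coefficients in $11$ unknowns has an integer zero.

\medskip\noindent{\bf 3.2. Proof of Theorem 0.3.}
Write $\frac{v-1}2$ for the tuple $\big(\frac{v_j-1}2\big)_{1\le j\le n}$. Take
$k=0$, $p=n+1$ and
$$
R_j=\frac{v_j-1}2\cdot\frac{q'(z)}{q(z)}\quad(1\le j\le n),\qquad
R_{n+1}=\frac1{q(z)}\,P\Big(\frac{v-1}2\Big).\leqno(3.2.1)
$$
Here $M=2n+2$ and $2M+8=4n+12$. We put $V_P=V_D$ and $W_P=W_D$. The
hypersurfaces $B_D$ and $B'_D$ depend only on $n$.

Given $c\in(\bC^*)^n$, put $a=\frac{c-1}2$. The forms (1.2) have no poles
outside the roots of $q$. At such a root $\alpha$ we have
$e^{q(\alpha)^j}=1$ and $q'(\alpha)=5\alpha^4=10/\alpha$. Hence
$$
\Res_\alpha\omega_j^c=a_j\quad(1\le j\le n),\qquad
\Res_\alpha\omega_{n+1}^c=\frac\alpha{10}\,P(a).\leqno(3.2.2)
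$$

Suppose that some entire curve is not contained in the relevant hypersurface.
By 2.3\,(a), the numbers (3.2.2) are integers for some $c$ and some $\alpha$.
Then $a\in\bZ^n$ and $P(a)\in\bZ$. Since $\alpha\notin\bQ$, we must have
$P(a)=0$. This proves 0.3\,(b).

Conversely, let $a\in\bZ^n$ be a zero of $P$. The numbers $c_j=2a_j+1$ are not
zero, and all the residues (3.2.2) are integers. Furthermore
$$
q(z)\sum_i\ell_iR_i
=5z^4\sum_{j=1}^n\ell_j\frac{v_j-1}2+\ell_{n+1}P\Big(\frac{v-1}2\Big).
$$
If this does not depend on $v$, the coefficient of $z^4$ shows that
$\ell_1=\cdots=\ell_n=0$. Then $\ell_{n+1}=0$ as well, because $P$ is not
constant. So (1.5.1) holds, and 2.3\,(b) gives a Zariski dense entire
curve.\qed

\medskip\noindent{\bf 3.3. Proof of Corollary 0.4.}
By Theorem~0.3, for $V_P$ and for $W_P$, both the GGL property and the weak GGL
property are equivalent to the absence of integer zeros of $P$. The first two
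assertions follow by taking $n=11$. For the last one, use (3.1) to construct a
non constant polynomial $P$ for which ZFC proves that $P$ has an integer zero
if and only if ZFC is inconsistent. Theorem~0.3 is a theorem of ZFC. Hence the
GGL property of $W_P$ is provably equivalent to the consistency of ZFC, and
G\"odel's second incompleteness theorem applies.\qed

\medskip\noindent{\bf 3.4. Proof of Theorem 0.5.}
Let $P$ be as in (3.1). We now use $k$ coordinates $\mu_l$ and take $p=n+1+k$.
We keep $R_1,\ldots,R_n$ from (3.2.1) and set
$$
R_{n+1}=\frac1{q(z)}\,P\Big(\mu,\frac{v-1}2\Big),\qquad
R_{n+1+l}=\mu_l\,\frac{q'(z)}{q(z)}\quad(1\le l\le k).
$$
With $a=\frac{c-1}2$, the residues of the forms $\omega_i^{m,c}$ at a root
$\alpha$ of $q$ are
$$
a_1,\ldots,a_n,\qquad\frac\alpha{10}\,P(m,a),\qquad m_1,\ldots,m_k.
$$
They are all integers for one root $\alpha$ if and only if they are for every
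root, and this happens exactly when $m\in\bZ^k$, $a\in\bZ^n$ and $P(m,a)=0$.

Let $(X,V,B)$ be either triple of Corollary~2.3. Every entire curve not
contained in $B$ lies in $\{\mu=m\}$ for some $m\in S$, and $\ECL(X,V)$
contains $\{\mu=m\}$ for all $m\in S$. The Zariski closure of $\mu^{-1}(S)$ in
affine space is $\mu^{-1}(\overline S)$, whence the stated formula. The affine
equation of $B$ does not involve $\mu$, so $B$ contains no fiber.

For $k=1$, the GGL property holds if and only if $S$ is finite. The set of
programs which enumerate a finite set is $\Sigma^0_2$-complete ([Soa87],
Chapter~IV). In particular, neither this set nor its complement is recursively
enumerable. This gives the last assertion.\qed

\medskip\noindent{\bf 3.5. Remark.}
Undecidability already occurs in a single algebraic family with one parameter.
Take a non recursive set $S\subset\bZ$ in (3.1), and apply Theorem~0.3 to the
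non constant polynomials $P(m,a)^2+a_{n+1}^2$, $m\in\bZ$. The resulting vector
fields depend polynomially on $m$, and a Zariski dense entire curve exists
exactly when $m\in S$. By Proposition~2.4, the GGL property is also undecidable
for bracket generating structures of general type.

\plainsection{4. Conjugate directed varieties}

For $\sigma\in\Aut(\bC)$, let $(X^\sigma,V^\sigma)$ be obtained by applying
$\sigma$ to the coefficients of the equations of $(X,V)$. So far we have used
only the roots of $q$. Comparing them with the roots of $q-1$ brings in a
transcendental number.

\medskip\noindent{\bf 4.1. Proof of Theorem 0.6.}
Take $k=0$, $n=1$, $p=2$, and
$$
D_\lambda=\dd z+q'(z)\,v\,\Big(\dd v+\frac{x_1}{q(z)}\dd{x_1}
+\frac{\lambda\,x_2}{q(z)-1}\dd{x_2}\Big).
$$
Here $M=4$ and $2M+8=16$. Put $V_\lambda=V_{D_\lambda}$ and
$W_\lambda=W_{D_\lambda}$. The forms (1.2) are
$$
\omega_1^c=c\,e^q\,\frac{dq}q,\qquad
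\omega_2^c=\lambda c\,e^q\,\frac{dq}{q-1}.
$$
The first has residue $c$ at every root of $q$. The second has residue
$e\lambda c$ at every root of $q-1$. There are no other poles. A non zero
integer $c$ with $e\lambda c\in\bZ$ exists if and only if $e\lambda\in\bQ$.
Condition (1.5.1) holds because $1/q$ and $\lambda/(q-1)$ are linearly
independent for $\lambda\ne0$. The dichotomy now follows from Corollary~2.3.

By Hermite's theorem, $\sqrt2/e$ and $1/e$ are both transcendental. Hence some
$\sigma\in\Aut(\bC)$ maps the first to the second. The families are defined
over $\bQ$, so $W_{\sqrt2/e}^\sigma=W_{1/e}$. The structure $W_{\sqrt2/e}$ has
the GGL property, whereas $W_{1/e}$ has a Zariski dense entire curve. The same
holds for $V_\lambda$.\qed

\medskip\noindent{\bf 4.2. Remark.}
The sheaf $K_V$ has an algebraic description ([Dem15], Proposition~1.2). Hence
general type, strong general type, jet-semistability and the properness of the
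Green-Griffiths locus are all invariant under conjugation. Any sufficient
condition for the GGL property that shares this invariance must fail for
$(\bP^{16},W_{\sqrt2/e})$, although this pair is of general type and has the
GGL property. The situation differs from that of a product of two curves of
genus $2$, where jet differentials also fail but another algebraic argument
takes over.

\medskip\noindent{\bf 4.3. Remark.}
We have made no attempt to exclude entire curves inside the hypersurfaces $B$.
Our results therefore concern algebraic degeneracy only. They do not say
whether the Kobayashi hyperbolicity of a projective directed manifold is
decidable, or invariant under $\Aut(\bC)$.

\plainsection{References}

{\small
\begin{itemize}
\item[{[Dem15]}] Demailly, J.-P.: {\it Towards the Green-Griffiths-Lang
conjecture.} arXiv:1412.2986.

\item[{[Dem21]}] Demailly, J.-P.: {\it On the locus of higher order jets of
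entire curves in complex projective varieties.} arXiv:2106.06388.

\item[{[DL89]}] Denef, J., Lipshitz, L.: {\it Decision problems for
differential equations.} J.\ Symbolic Logic {\bf 54} (1989) 941--950.

\item[{[Den16]}] Deng, Y.: {\it Degeneracy of entire curves into higher
dimensional complex manifolds.} arXiv:1603.02225.

\item[{[DR13]}] Diverio, S., Rousseau, E.: {\it The exceptional set and the
Green-Griffiths locus do not always coincide.} arXiv:1302.4756.

\item[{[GPR10]}] Gasbarri, C., Pacienza, G., Rousseau, E.: {\it Higher
dimensional tautological inequalities and applications.} arXiv:1006.5138.

\item[{[GG79]}] Green, M., Griffiths, P.: {\it Two applications of algebraic
geometry to entire holomorphic mappings.} The Chern Symposium 1979,
Springer-Verlag, New York (1980) 41--74.

\item[{[GHX26]}] Guo, B., Hou, L., Xie, S.-Y.: {\it Entire curves on surfaces
of log general type.} arXiv:2612.24584.

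\item[{[Hay64]}] Hayman, W.K.: {\it Meromorphic functions.} Clarendon Press,
Oxford, 1964.

\item[{[Kol68]}] Kolchin, E.R.: {\it Algebraic groups and algebraic
dependence.} Amer.\ J.\ Math.\ {\bf 90} (1968) 1151--1164.

\item[{[Lan86]}] Lang, S.: {\it Hyperbolic and Diophantine analysis.} Bull.\
Amer.\ Math.\ Soc.\ {\bf 14} (1986) 159--205.

\item[{[LN02]}] Lins Neto, A.: {\it Some examples for the Poincar\'e and
Painlev\'e problems.} Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 35} (2002)
231--266.

\item[{[Mat93]}] Matiyasevich, Yu.: {\it Hilbert's tenth problem.} MIT Press,
Cambridge, MA, 1993.

\item[{[McQ98]}] McQuillan, M.: {\it Diophantine approximations and
foliations.} Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.\ {\bf 87} (1998)
121--174.

\item[{[Soa87]}] Soare, R.I.: {\it Recursively enumerable sets and degrees.}
Springer-Verlag, Berlin, 1987.

\item[{[Sun21]}] Sun, Z.-W.: {\it Further results on Hilbert's tenth problem.}
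Sci.\ China Math.\ {\bf 64} (2021) 281--306.
\end{itemize}}

\end{document}
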